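\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\textbf{A short proof of the convergence of the fractional Yamabe flow on the sphere}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Jin and Xiong that the fractional Yamabe flow on $\Sn$, started from any smooth conformal metric, exists for all time and converges smoothly to a round metric. The proof rests on an explicit Lipschitz constant of the conformal factor, which is nonincreasing along the flow by the weak maximum principle. This one quantity gives the Harnack inequality, controls all higher derivatives, identifies the stationary solutions, and shows that the limit is unique. No Schauder theory, parabolic Hopf lemma or \L ojasiewicz--Simon inequality is needed.
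\end{abstract}

\section{Introduction}

On a closed Riemannian manifold, Hamilton's Yamabe flow
\[
\pa_t g=-(R_g-r_g)g
\]
deforms a metric within its conformal class, at a speed given by the deviation of the scalar curvature $R_g$ from its mean $r_g$. Its convergence theory is due to Chow \cite{Chow}, Ye \cite{Ye}, Schwetlick and Struwe \cite{SS}, and Brendle \cite{B05,B07}.

The scattering theory of Graham and Zworski \cite{GZ} (see also \cite{CG}) provides conformally covariant operators $P^g_\sigma$ of fractional order $2\sigma$, and with them the curvatures $R^g_\sigma=P_\sigma^g(1)$. We work on the unit sphere $\Sn\subset\R^{n+1}$, with $n\ge2$ and $0<\sigma<1$, and put
\[
\kappa=\frac{n-2\sigma}{2},\qquad N=\frac{n+2\sigma}{n-2\sigma},\qquad P=P_\sigma^{g_{\Sn}}.
\]
For $g=v^{2/\kappa}g_{\Sn}$ one has $P^g_\sigma f=v^{-N}P(vf)$, so that $R_\sigma^g=v^{-N}Pv$. We use three classical descriptions of $P$; see \cite{Br,Mo,PS}. First, $P$ acts on spherical harmonics of degree $l$ as multiplication by
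\be\label{spectrum}
\lambda_l=\frac{\Gamma(l+\frac n2+\sigma)}{\Gamma(l+\frac n2-\sigma)},\qquad C^{-1}(1+l)^{2\sigma}\le\lambda_l\le C(1+l)^{2\sigma}.
\ee
Second and third, there are $c_1,c_2>0$, depending on $n$ and $\sigma$, such that for $f\in C^\infty(\Sn)$,
\begin{align}
Pf(\xi)&=\lambda_0f(\xi)+c_1\,\mathrm{P.V.}\int_{\Sn}\frac{f(\xi)-f(\zeta)}{|\xi-\zeta|^{n+2\sigma}}\,\ud\zeta,\label{singular}\\
P^{-1}f(\xi)&=c_2\int_{\Sn}\frac{f(\zeta)}{|\xi-\zeta|^{n-2\sigma}}\,\ud\zeta.\label{riesz}
\end{align}
Here $|\cdot|$ is the norm of $\R^{n+1}$, and integrals are taken with respect to the standard measure.

Jin and Xiong \cite{JX} introduced the \emph{fractional Yamabe flow}
\be\label{flow g}
\pa_tg=-(R^g_\sigma-r^g_\sigma)g,\qquad g\in[g_{\Sn}],
\ee
where $r_\sigma^g$ is the mean of $R_\sigma^g$ with respect to $g$. After time is multiplied by $(n+2\sigma)/4$, the flow becomes
\be\label{flow v}
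\pa_tv^N=-Pv+r\,v^N,\qquad r=\frac{\int_{\Sn}vPv}{\int_{\Sn}v^{N+1}}.
\ee
The purpose of this paper is to give a simple proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{JX}}]\label{main}
Let $n\ge2$ and $0<\sigma<1$. For every smooth metric $g(0)\in[g_{\Sn}]$, the flow \eqref{flow g} has a unique smooth solution $g(t)$, defined for all $t\ge0$. There is a smooth metric $g_\infty\in[g_{\Sn}]$ with $R_\sigma^{g_\infty}=r_\sigma^{g_\infty}$ such that
\[
\lim_{t\to\infty}\|g(t)-g_\infty\|_{C^l(\Sn)}=0\qquad\text{for every }l.
\]
Moreover, $g_\infty$ is a constant multiple of the pull-back of $g_{\Sn}$ by a M\"obius transformation.
\end{thm}

The proof in \cite{JX} has three parts. A Harnack inequality is obtained by Ye's moving plane method, for which a strong maximum principle and a Hopf lemma for nonlocal parabolic equations are developed. Regularity comes from the H\"older estimate of Athanasopoulos and Caffarelli \cite{AC} and a nonlocal Schauder theory. Uniqueness of the limit comes from a version of Simon's theorem \cite{Simon}. Daskalopoulos, Sire and V\'azquez \cite{DSV} followed the same scheme on locally conformally flat manifolds. Chan, Sire and Sun \cite{CSS} and An, Chan and Ho \cite{ACH} treated more general manifolds, under a positive mass hypothesis, by blow-up analysis and \L ojasiewicz inequalities. The convergence rates in \cite{DK,KY} take the convergence proved in \cite{JX} as their starting point.

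We replace all three parts by the study of one quantity. Write $g=\rho^2g_{\Sn}$, that is, $\rho=v^{1/\kappa}$, and define
\be\label{Lambda}
\Lambda(v)=\sup_{\xi\ne\zeta}\frac{\rho(\xi)-\rho(\zeta)}{\sqrt{\rho(\xi)\rho(\zeta)}\,|\xi-\zeta|}.
\ee

\begin{thm}\label{monotone}
If $v$ is a smooth positive solution of \eqref{flow v}, then $\Lambda(v(t))$ is nonincreasing in $t$.
\end{thm}

The reason is that the inequality $\Lambda(v)\le1/\mu$ is \emph{equivalent} to a comparison between $v$ and its reflections in all spheres of radius $\mu$ orthogonal to $\Sn$, and the weak maximum principle preserves each such comparison. Theorem \ref{monotone} bounds the gradient of $v$, and with a gradient bound an $L^2$ energy estimate controls every higher derivative. The same equivalence shows that a stationary solution has $\Lambda=0$ after a M\"obius transformation. Thus, in suitable coordinates, $\Lambda(v(t))$ tends to zero along a sequence of times. Being monotone, it tends to zero, and the flow converges.

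Apart from the stated properties of $P$, the only results we quote are textbook ones, chiefly the Sobolev embedding theorem and the Gagliardo--Nirenberg inequality \eqref{GN}. The applications given in \cite{JX} are not revisited here.

\begin{rem}
Several ideas below are borrowed. The use of reflections to bound the gradient along a conformal flow is due to Ye \cite{Ye}, and Lemma \ref{max principle} is a spherical form of the weak maximum principle in \cite{JX}. Chow and Gulliver \cite{ChG} derived two-point Lipschitz estimates for parabolic equations on $\Sn$ from Aleksandrov reflection. That comparison with Kelvin transforms bounds $|\nabla\log v|$ is known from the work of Y.Y. Li and his collaborators; see \cite{LN}. Andrews and Wei \cite{AW} used reflections to pass from subsequential to full convergence for flows of hypersurfaces. Proposition \ref{rigidity} is the smooth case of the classification theorem of Chen, Li and Ou \cite{CLO} and Li \cite{Li}; our proof is a variant of the moving sphere method of \cite{Li}, with a normalization in the manner of Hersch \cite{He}. The existence proof follows the classical energy method for quasilinear equations; see \cite{Ta}. What we add is the exact monotone quantity \eqref{Lambda}, which we have not found in the literature, and the observation that it suffices for the whole theorem.
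\end{rem}

Section \ref{sec max} contains the maximum principle. In Section \ref{sec harnack} we prove Theorem \ref{monotone} and deduce the Harnack inequality. Theorem \ref{main} is proved in Section \ref{sec conv}.

\section{A maximum principle for conformal reflections}\label{sec max}

For $a\in\R^{n+1}$ with $|a|>1$, let $\mu_a=\sqrt{|a|^2-1}$ and
\[
j_a(\xi)=\frac{\mu_a^2}{|\xi-a|^2},\qquad \phi_a(\xi)=a+j_a(\xi)(\xi-a),\qquad s_a(\xi)=\frac{2(a\cdot\xi-1)}{\mu_a^2}.
\]
The map $\phi_a$ is the inversion in the sphere with center $a$ and radius $\mu_a$, which is orthogonal to $\Sn$. It sends $\xi\in\Sn$ to the other point at which the line through $a$ and $\xi$ meets $\Sn$. It is an involution of $\Sn$, with $\phi_a^*g_{\Sn}=j_a^2g_{\Sn}$ and $j_a\circ\phi_a=1/j_a$. Expanding $|\xi-a|^2$ gives
\be\label{affine}
\frac1{j_a(\xi)}=1-s_a(\xi),\qquad \frac{\phi_a(\xi)}{j_a(\xi)}=\xi-s_a(\xi)a\qquad\text{for }\xi\in\Sn.
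\ee
Let
\[
\Sigma_a=\{\xi\in\Sn:s_a(\xi)>0\}=\{\xi\in\Sn:j_a(\xi)>1\}.
\]
Then $\phi_a$ fixes $\pa\Sigma_a$ pointwise and exchanges the cap $\Sigma_a$ with $\Sn\setminus\overline{\Sigma}_a$.

For $\xi,\zeta\in\Sigma_a$, put $d_a(\xi,\zeta)=|\xi-\phi_a(\zeta)|/\sqrt{j_a(\zeta)}$. Clearly $d_a\le2$. Since $|\xi-\phi_a(\zeta)|^2=2-2\xi\cdot\phi_a(\zeta)$, it follows from \eqref{affine} that
\be\label{distance}
d_a(\xi,\zeta)^2=|\xi-\zeta|^2+\mu_a^2s_a(\xi)s_a(\zeta)>|\xi-\zeta|^2.
\ee
For $\xi\in\Sigma_a$, $p>0$ and continuous $f$, the change of variables $\zeta\mapsto\phi_a(\zeta)$ gives
\be\label{fold}
\int_{\Sn\setminus\Sigma_a}\frac{f(\zeta)}{|\xi-\zeta|^p}\,\ud\zeta=\int_{\Sigma_a}\frac{j_a(\zeta)^{n-p/2}f(\phi_a(\zeta))}{d_a(\xi,\zeta)^p}\,\ud\zeta.
\ee

The \emph{reflection} of a function $v$ is $v_a=j_a^\kappa\,v\circ\phi_a$. We have $(v_a)_a=v$, and the conformal covariance of $P$ reads
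\[
P(v_a)=j_a^{N\kappa}(Pv)\circ\phi_a.
\]
Since $(N+1)\kappa=n$, reflection preserves $\int vPv$ and $\int v^{N+1}$. Hence, if $v$ solves \eqref{flow v}, so does $v_a$, with the same $r(t)$.

\begin{lem}\label{max principle}
Let $v$ be a smooth positive solution of \eqref{flow v} on $\Sn\times[0,T]$, and let $|a|>1$. If $v_a\ge v$ in $\Sigma_a$ at $t=0$, then $v_a\ge v$ in $\Sigma_a$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
The function $z=v_a-v$ satisfies $z_a=-z$ and vanishes on $\pa\Sigma_a$. Subtracting the equations for $\pa_tv_a$ and $\pa_tv$, we find
\[
\pa_tz=-\frac{v_a^{1-N}}{N}Pz+Bz,\qquad B=\frac rN+\frac{N-1}{N}\,Pv\int_0^1(v+\tau z)^{-N}\,\ud\tau.
\]
The function $B$ is bounded; fix $\gamma>\sup B$. Suppose that $e^{-\gamma t}z$ has a negative minimum over $\overline\Sigma_a\times[0,T]$, attained at $(\xi,t)$. Then $\xi\in\Sigma_a$, $t>0$, and $\pa_tz\le\gamma z<Bz$ at this point. Hence $Pz(\xi)>0$ at time $t$.

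On the other hand, let $K(\zeta)=|\xi-\zeta|^{-n-2\sigma}$ and $\bar K(\zeta)=d_a(\xi,\zeta)^{-n-2\sigma}$. On $\Sigma_a$, the function $\bar K$ is bounded and $\bar K\le K$. By \eqref{fold} and $z_a=-z$,
\[
-\int_{\Sn\setminus\Sigma_a}zK=\int_{\Sigma_a}z\bar K.
\]
Insert this in \eqref{singular} and discard the negative terms $\lambda_0z(\xi)$ and $c_1z(\xi)\int_{\Sn\setminus\Sigma_a}K$. Since $z(\xi)-z\le0$ in $\Sigma_a$, we obtain
\[
\frac{Pz(\xi)}{c_1}\le\int_{\Sigma_a}(z(\xi)-z)K+\int_{\Sigma_a}z\bar K
\le\int_{\Sigma_a}(z(\xi)-z)\bar K+\int_{\Sigma_a}z\bar K=z(\xi)\int_{\Sigma_a}\bar K<0,
\]
a contradiction.
\end{proof}

\section{A monotone quantity and the Harnack inequality}\label{sec harnack}

Let $\omega(x)=\sqrt x-1/\sqrt x$ for $x>0$. This function is strictly increasing, and
\[
\Lambda(v)=\sup_{\xi\ne\zeta}\frac{\omega\big(\rho(\xi)/\rho(\zeta)\big)}{|\xi-\zeta|}.
\]
Exchanging $\xi$ and $\zeta$ changes the sign of the quotient, so $\Lambda(v)\ge0$. From \eqref{Lambda} and $|\log x|\le|\omega(x)|$ we get
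\be\label{Lip}
\Lambda(v)\le\frac\pi2\,\frac{\max|\nabla\rho|}{\min\rho},\qquad |\log v(\xi)-\log v(\zeta)|\le\kappa\Lambda(v)|\xi-\zeta|.
\ee

\begin{lem}\label{chords}
Let $\mu>0$.
\begin{enumerate}
\item[(i)] If $\mu_a=\mu$, $\xi\in\Sigma_a$ and $\zeta=\phi_a(\xi)$, then $|\xi-\zeta|=\mu\,\omega(j_a(\xi))$. Every ordered pair $(\xi,\zeta)$ of distinct points of $\Sn$ arises in this way.
\item[(ii)] A smooth positive function $v$ satisfies $\Lambda(v)\le1/\mu$ if and only if $v_a\ge v$ in $\Sigma_a$ for every $a$ with $\mu_a=\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) With $j=j_a(\xi)>1$, we have $|\xi-\zeta|=(j-1)|\xi-a|$ and $|\xi-a|=\mu/\sqrt j$, which gives the identity. Given $\xi\ne\zeta$, prolong the chord from $\zeta$ to $\xi$ beyond $\xi$, up to the point $a$ with $|a|^2=1+\mu^2$. Then $\phi_a(\xi)=\zeta$ and $j_a(\xi)=|\zeta-a|/|\xi-a|>1$, so $\xi\in\Sigma_a$.

(ii) For $a,\xi,\zeta$ as in (i),
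\[
v(\xi)\le v_a(\xi)\iff\frac{\rho(\xi)}{\rho(\zeta)}\le j_a(\xi)\iff\omega\Big(\frac{\rho(\xi)}{\rho(\zeta)}\Big)\le\frac{|\xi-\zeta|}{\mu}.
\]
By (i), all pairs of distinct points occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
Let $t_0<t$. By Lemma \ref{chords}(ii) and Lemma \ref{max principle}, for every $\mu>0$ the inequality $\Lambda(v(t_0))\le1/\mu$ implies $\Lambda(v(t))\le1/\mu$.
\end{proof}

Combining Theorem \ref{monotone} with \eqref{Lip}, we obtain the gradient estimate and the Harnack inequality with explicit constants: for as long as the solution exists,
\be\label{harnack}
\frac{|\nabla v|}{v}\le\kappa\Lambda(v(0)),\qquad \max_{\Sn}v(t)\le e^{2\kappa\Lambda(v(0))}\min_{\Sn}v(t).
\ee

\section{Existence and convergence of the flow}\label{sec conv}

\subsection{Energy estimates}

In terms of $u=v^N$ and $m=1/N$, equation \eqref{flow v} is
\be\label{flow u}
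\pa_tu=\F(u):=-P(u^m)+r(u)\,u,\qquad r(u)=\frac{\int u^mP(u^m)}{\int u^{m+1}}.
\ee
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the inner product and norm of $L^2(\Sn)$, and put $[f]^2=\langle f,Pf\rangle$. By \eqref{spectrum}, $[f]\le C\|f\|_{H^1}$, and $P$ maps $H^{k+2}$ boundedly into $H^k$. Symmetrizing \eqref{singular} gives
\be\label{form}
\langle f,Ph\rangle=\lambda_0\langle f,h\rangle+\frac{c_1}2\iint\frac{(f(\xi)-f(\zeta))(h(\xi)-h(\zeta))}{|\xi-\zeta|^{n+2\sigma}}\,\ud\xi\,\ud\zeta.
\ee

We differentiate along the rotation fields $X=\xi_p\pa_q-\xi_q\pa_p$, $1\le p<q\le n+1$. They are skew-adjoint and satisfy $\sum_X(Xf)^2=|\nabla f|^2$ and $\sum_XX^2=\Delta$. They preserve each space of spherical harmonics, and therefore commute with $\Delta$ and $P$. Let $D^kf$ be the vector of all derivatives $X_1\cdots X_kf$; norms and inner products of such vectors are summed over the components. Then $\|D^kf\|^2=\langle f,(-\Delta)^kf\rangle$, so $\|f\|+\|D^kf\|$ is equivalent to $\|f\|_{H^k}$. The Gagliardo--Nirenberg inequality (\cite{Ni}; see also \cite[Chapter 13, \S3]{Ta}), transferred to $\Sn$ by a partition of unity, states that
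\be\label{GN}
\|D^if\|_{L^{2l/i}}\le C\|f\|_{L^\infty}^{1-i/l}\|f\|_{H^l}^{i/l}\qquad\text{for integers }0\le i\le l,\ l\ge1.
\ee

\begin{lem}\label{energy}
Let $k\ge2$, and let $u\in C^\infty(\Sn)$ satisfy
\be\label{M}
M^{-1}\le u\le M,\qquad|\nabla u|\le M.
\ee
Then there is $C_k=C_k(n,\sigma,M)$ such that
\[
\langle D^ku,D^k\F(u)\rangle\le C_k-\|D^ku\|^2.
\]
\end{lem}

\begin{proof}
Below, $c$ and $C$ are positive constants depending only on $n,\sigma,k,M$. Put $z=D^ku$ and $A=mu^{m-1}$, and write $D^k(u^m)=Az+E$. Then
\be\label{three terms}
\langle z,D^k\F(u)\rangle=-\langle z,P(Az)\rangle-\langle z,PE\rangle+r(u)\|z\|^2,
\ee
and $r(u)\le C\|u^m\|_{H^1}^2\le C$ by \eqref{M}.

For the first term, denote values at $\zeta$ by a prime and values at $\xi$ by no prime. We have
\[
(z-z')\cdot(Az-A'z')=A|z-z'|^2+(A-A')\,z'\cdot(z-z')\ge\frac A2|z-z'|^2-\frac{(A-A')^2}{2A}|z'|^2.
\]
By \eqref{M}, $A\ge c$ and $|A-A'|\le C|\xi-\zeta|$. Since $\sigma<1$, the function $|\xi-\zeta|^{2-n-2\sigma}$ is integrable in $\xi$. So \eqref{form} gives
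\be\label{garding}
\langle z,P(Az)\rangle\ge c[z]^2-C\|z\|^2.
\ee

For the second term, the chain rule shows that $|E|+|DE|$ is bounded by $C$ times a finite sum of products
\[
|D^{k_1}u|\cdots|D^{k_p}u|,\qquad p\ge2,\quad k_i\ge1,\quad k_1+\dots+k_p\le k+1.
\]
In each product, $\sum(k_i-1)\le k-1$. Applying \eqref{GN} with $l=k-1$ to the bounded functions $f=Xu$, we get
\[
\|D^{k_i}u\|_{L^{2(k-1)/(k_i-1)}}\le C(1+\|z\|)^{(k_i-1)/(k-1)}.
\]
By H\"older's inequality, each product has $L^2$ norm at most $C(1+\|z\|)$. Hence
\be\label{error}
|\langle z,PE\rangle|\le[z][E]\le C[z]\,\|E\|_{H^1}\le C[z](1+\|z\|).
\ee

From \eqref{three terms}--\eqref{error} and Young's inequality,
\[
\langle z,D^k\F(u)\rangle\le-c[z]^2+C(1+\|z\|^2).
\]
Finally, since $\lambda_l\to\infty$, expanding $u$ in spherical harmonics gives $\|z\|^2\le\varepsilon[z]^2+C_\varepsilon\|u\|^2$ for every $\varepsilon>0$. The lemma follows on taking $\varepsilon$ small.
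\end{proof}

Consequently, a smooth solution of \eqref{flow u} which satisfies \eqref{M} on a time interval starting at $0$ obeys, on that interval,
\be\label{Hk}
\|D^ku(t)\|^2\le\max\{C_k,\|D^ku(0)\|^2\}\qquad\text{for all }k\ge2.
\ee

\subsection{Short time existence}

\begin{prop}\label{short time}
For every smooth positive $u_0$ there are $T>0$ and a smooth positive solution of \eqref{flow u} on $\Sn\times[0,T]$ with $u(0)=u_0$. Two smooth positive solutions with the same initial value coincide.
\end{prop}

\begin{proof}
Choose $M$ so large that every $u$ with $\|u-u_0\|_{C^1}\le1/M$ satisfies \eqref{M}. Let $\Pi_i$ be the orthogonal projection onto the sum of the spaces of spherical harmonics of degree at most $i$. For large $i$ we have $\|\Pi_iu_0-u_0\|_{C^1}\le1/(2M)$. In the range of $\Pi_i$, solve the ordinary differential equation
\[
\pa_tu_i=\Pi_i\F(u_i),\qquad u_i(0)=\Pi_iu_0,
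\]
up to the first time $T_i\le\infty$ at which $\|u_i-u_0\|_{C^1}=1/M$. Since $\Pi_i$ commutes with the rotation fields,
\[
\frac12\frac{\ud}{\ud t}\|D^ku_i\|^2=\langle D^ku_i,D^k\F(u_i)\rangle,
\]
so \eqref{Hk} holds for $u_i$ on $[0,T_i)$. By Sobolev embedding, $u_i$, and hence $\pa_tu_i$, is bounded there in every $C^l(\Sn)$, uniformly in $i$. In particular $T_i>T$ for some $T>0$ independent of $i$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];C^l(\Sn))$ for every $l$. The limit is positive and satisfies $u(t)=u_0+\int_0^t\F(u)$. Differentiating this equation repeatedly shows that $u$ is smooth in $t$ as well.

Let $u$ and $\tilde u$ be two solutions on $[0,T]$, and put $y=u-\tilde u$ and $Y=\langle y,P^{-1}y\rangle$. Then
\[
\tfrac12Y'=-\langle y,u^m-\tilde u^m\rangle+r(u)Y+\big(r(u)-r(\tilde u)\big)\langle\tilde u,P^{-1}y\rangle.
\]
Here $\langle y,u^m-\tilde u^m\rangle\ge c\|y\|^2$ and $|\langle\tilde u,P^{-1}y\rangle|\le C\sqrt Y$, with constants depending on the two solutions. Also $|r(u)-r(\tilde u)|\le C\|y\|$, because $[u^m]^2-[\tilde u^m]^2=\langle u^m-\tilde u^m,P(u^m+\tilde u^m)\rangle$. Thus $Y'\le CY$, and $Y(0)=0$ implies $y\equiv0$.
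\end{proof}

\subsection{Stationary solutions}

\begin{prop}\label{rigidity}
Let $v$ be a smooth positive solution of $Pv=rv^N$ on $\Sn$, where $r>0$ is a constant. Then $v$, or one of its reflections $v_b$, is constant.
\end{prop}

\begin{proof}
\emph{Step 1: normalization.} Let $\beta=\int\xi\rho^{n+1}\big/\int\rho^{n+1}$, so that $|\beta|<1$. Write $\rho_a=v_a^{1/\kappa}=j_a\,\rho\circ\phi_a$. Changing variables and using \eqref{affine}, together with the fact that $s_a$ is an affine function on $\R^{n+1}$, we find
\be\label{center}
\int_{\Sn}\xi\,\rho_a^{n+1}=\int_{\Sn}\frac{\phi_a}{j_a}\,\rho^{n+1}=\big(\beta-s_a(\beta)a\big)\int_{\Sn}\rho^{n+1}.
\ee
If $\beta\ne0$, choose $b$ with $|b|>1$ and $\beta=2b/(1+|b|^2)$. Then $s_b(\beta)=2/(1+|b|^2)$, and \eqref{center} vanishes for $a=b$. Since $v_b$ solves the same equation as $v$, we may therefore assume that $\beta=0$. The right-hand side of \eqref{center} is now nonzero for every $a$, so $v_a\not\equiv v$. As $v_a-v$ is odd under the reflection,
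\be\label{no symmetry}
v_a\not\equiv v\quad\text{in }\Sigma_a\qquad\text{for every }|a|>1.
\ee

\emph{Step 2: $\Lambda(v)=0$.} Suppose not, and put $\mu=1/\Lambda(v)$. Let $a$ range over the compact set $\{\mu_a=\mu\}$. Below, $c$ denotes positive constants that are independent of $a$ and $\xi$.

By Lemma \ref{chords}(ii), $f=v_a^N-v^N\ge0$ in $\Sigma_a$. Moreover, $v_a-v=rP^{-1}f$ and $j_a^{N\kappa}f\circ\phi_a=-f$. So \eqref{riesz} and \eqref{fold} give, for $\xi\in\Sigma_a$,
\[
v_a(\xi)-v(\xi)=c_2r\int_{\Sigma_a}\Big(\frac1{|\xi-\zeta|^{2\kappa}}-\frac1{d_a(\xi,\zeta)^{2\kappa}}\Big)f(\zeta)\,\ud\zeta\ge c\,s_a(\xi)\int_{\Sigma_a}s_af.
\]
The inequality follows from \eqref{distance} and the mean value theorem for $x^{-\kappa}$ on $(0,4]$. The last integral is continuous in $a$, and it is positive by \eqref{no symmetry}. Hence
\be\label{gain}
v_a(\xi)-v(\xi)\ge c\,s_a(\xi)\qquad\text{for }\xi\in\Sigma_a.
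\ee

Now let $\zeta=\phi_a(\xi)$, $j=j_a(\xi)$ and $q=\rho(\xi)/\rho(\zeta)$. The numbers $q\le j$ lie in a fixed compact subset of $(0,\infty)$. We have $v_a(\xi)-v(\xi)=(j^\kappa-q^\kappa)v(\zeta)$, and $s_a(\xi)=\omega(j)/\sqrt j$ by \eqref{affine}. Thus \eqref{gain} yields
\[
\omega(j)-\omega(q)\ge c\,(j^\kappa-q^\kappa)\ge c\,\omega(j).
\]
By Lemma \ref{chords}(i), this says that
\[
\omega\big(\rho(\xi)/\rho(\zeta)\big)\le(1-c)\Lambda(v)|\xi-\zeta|\qquad\text{for all }\xi\ne\zeta,
\]
which contradicts the definition of $\Lambda(v)$. So $\Lambda(v)=0$, and $v$ is constant.
\end{proof}

\subsection{Long time existence and convergence}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be the solution of \eqref{flow v} given by Proposition \ref{short time}, on its maximal interval $[0,T^*)$. By the definition of $r$,
\[
\frac{\ud}{\ud t}\int_{\Sn}v^{N+1}=\frac{N+1}N\int_{\Sn}v(-Pv+rv^N)=0.
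\]
Together with \eqref{harnack}, this shows that $u=v^N$ satisfies \eqref{M} on $[0,T^*)$ for some $M$. By \eqref{Hk} and \eqref{flow u}, the functions $u$ and $\pa_tu$ are bounded in every $C^l(\Sn)$, uniformly in $t$. If $T^*$ were finite, $u(t)$ would converge smoothly to a positive function as $t\to T^*$, and Proposition \ref{short time} would extend the solution. Hence $T^*=\infty$, and $\{v(t):t\ge0\}$ is precompact in $C^\infty(\Sn)$ and bounded away from zero.

Since $\int v^N\pa_tv=0$,
\[
\frac{\ud}{\ud t}[v]^2=2\int_{\Sn}(Pv-rv^N)\,\pa_tv=-\frac2N\int_{\Sn}v^{1-N}(Pv-rv^N)^2.
\]
As $[v]^2\ge0$, there are times $t_i\to\infty$ at which $\|Pv-rv^N\|\to0$. Along a subsequence, $v(t_i)$ converges smoothly to a positive function $v_\infty$, and
\[
Pv_\infty=r_\infty v_\infty^N,\qquad r_\infty=\frac{[v_\infty]^2}{\int v_\infty^{N+1}}>0.
\]
By Proposition \ref{rigidity}, the metric $g_\infty=v_\infty^{2/\kappa}g_{\Sn}$ has the form stated in the theorem. Its curvature is the constant $r_\infty$.

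It remains to show that $v(t)\to v_\infty$. A reflection maps solutions of \eqref{flow v} to solutions and is a homeomorphism of $C^\infty(\Sn)$. So, by Proposition \ref{rigidity}, we may assume that $v_\infty$ is constant. Then $\Lambda(v(t_i))\to0$ by \eqref{Lip}, and Theorem \ref{monotone} gives
\[
\lim_{t\to\infty}\Lambda(v(t))=0.
\]
By \eqref{Lip} again, $\max v(t)/\min v(t)\to1$. Since $\int v(t)^{N+1}=\int v_\infty^{N+1}$, it follows that $v(t)\to v_\infty$ uniformly. By precompactness, the convergence holds in every $C^l(\Sn)$.
\end{proof}

\end{document}
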